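\documentclass[a4paper,12pt,nosumlimits]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage[english]{babel}

\title[Completeness of the Noncommutative ADHM Construction]{Completeness of the ADHM Construction \\[4pt] on Noncommutative Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\textup{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\textup{M}}
\newcommand{\U}{\textup{U}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\YM}{\textup{YM}}
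\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{abstract}
We prove that every instanton of finite action on the Connes-Landi plane $\RR^4_\theta$ or on the Moyal-Groenewold plane $\RR^4_\hbar$ arises from a solution of the deformed ADHM equations, unique up to unitary equivalence. This holds in every rank and with no condition imposed at infinity. It follows that the action is an integer multiple of $8\pi^2$ and that instantons on $\RR^4_\theta$ extend smoothly to the sphere $S^4_\theta$. For $\theta\notin\ZZ$ the framed moduli spaces are non-empty connected manifolds for all positive ranks and charges, rank one included.
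\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se:intro}
Two theorems together describe the anti-self-dual connections of finite action on Euclidean $\RR^4$. By the theorem of Uhlenbeck \cite{uh} such a connection extends to the four-sphere, and by that of Atiyah, Drinfeld, Hitchin and Manin \cite{adhm} it is then built from a finite set of matrices. On noncommutative spaces it is well understood how to pass from matrices to connections. The present article is about the converse.

Brain and van Suijlekom \cite{bvs} derived the ADHM construction on the Moyal-Groenewold plane $\RR^4_\hbar$ and the Connes-Landi plane $\RR^4_\theta$ by cocycle twisting. Their main theorems parameterise rank two self-conjugate monads by solutions of matrix equations. In rank $n$, and for both planes at once, these equations read
\begin{align}
\label{adhm1}\bar\mu B_1B_2-\mu B_2B_1+IJ&=0,\\
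\label{adhm2}[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J&=-(\hbar_1+\hbar_2),
\end{align}
with $B_1,B_2\in\M_k(\C)$, $I:\C^n\to\C^k$ and $J:\C^k\to\C^n$. For $\RR^4_\theta$ one takes $\mu=e^{\ii\pi\theta}$ and $\hbar_1=\hbar_2=0$. For $\RR^4_\hbar$ one takes $\mu=1$ and has the equations of Nekrasov and Schwarz \cite{ns}. Whether all instantons on $\RR^4_\theta$ are obtained from such data was left open in \cite{bvs}.

Our main result, Theorem~\ref{th:main}, is that on both planes \emph{the gauge equivalence classes of instantons of finite action, on arbitrary finitely generated projective modules, are in bijection with the regular solutions of \eqref{adhm1}--\eqref{adhm2} modulo $\U(k)\times\U(n)$}. The action equals $8\pi^2k$. Regularity is automatic on $\RR^4_\hbar$, and on $\RR^4_\theta$ it is the same condition as in the classical theory.

The difficulty is that Uhlenbeck's theorem is not available. A noncommutative connection may be viewed as a classical one on a bundle of infinite rank, but the action then bounds only a trace of the curvature and not its operator norm. We therefore make no asymptotic analysis of the unknown connection. Instead we show that, for \emph{any} anti-self-dual connection with Green function $G$, the kernel $4\pi^2|x-y|^2G(x,y)$ is positive definite. Factorising this kernel embeds the bundle in a trivial one, and two commutator identities force the embedding to be of ADHM type. Finiteness of the action is used only once, to bound the number of Dirac zero modes.

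The paper is organised as follows. The rest of \S\ref{se:intro} sets up a common language for the two planes. In \S\ref{se:gauge} we define instantons and bound the number of zero modes, and in \S\ref{se:green} we factorise the Green function. The classification is proved in \S\ref{se:adhm}. Its consequences for $\RR^4_\hbar$ and $\RR^4_\theta$ are drawn in \S\ref{se:moyal} and \S\ref{se:toric}.

In the toric case the closest earlier results are the following. Brain and Landi \cite{bl} constructed families of instantons on the sphere $S^4_\theta$ of \cite{cl} from monads. Brain, Landi and van Suijlekom \cite{blvs} studied the moduli space of $\U(2)$ instantons on $S^4_\theta$ by index theory and found its dimension to be $8k-3$. Cirio, Landi and Szabo \cite{cls} identified braided ADHM data with framed torsion free sheaves on a noncommutative projective plane and proved smoothness of their moduli. To our knowledge neither completeness nor removal of the singularity at infinity was known.

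For the Moyal plane, Kapustin, Kuznetsov and Orlov \cite{kko} identified the ADHM data with algebraic bundles on noncommutative varieties. A duality with connections, modelled on that of Corrigan and Goddard \cite{cg}, is presented by Hamanaka and Nakatsu \cite{hn} ({\em cf}. also \cite{nek}), and by Maeda and Sako \cite{ms} for formal deformations. The method of \cite{cg} reads $I$ and $J$ off the asymptotic expansion of the zero modes, so it starts from fields whose behaviour at infinity is known. Schwarz \cite{sch} makes triviality at infinity part of the definition of an instanton. What we add in this case is a proof that finite action alone suffices.

Several of our tools are borrowed. Recovering ADHM data from Dirac zero modes is the idea of Nahm and of \cite{cg}. The factorisation of the Green function of a connection already known to be of ADHM type was found in \cite{cfgt,cws}, and our argument runs that computation backwards. The bound on zero modes uses the method of Rumin \cite{ru}, as applied by Frank \cite{fr} to the Cwikel-Lieb-Rozenblum inequality.

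\subsection{Smooth functions on the deformed planes}
We identify $\RR^4$ with $\C^2$ by $z_1=x_1+\ii x_2$, $z_2=x_3+\ii x_4$ and use the complex orientation. Each plane is described by a Hilbert space $\F$, a dense subspace $\F^\infty$ containing a fixed unit vector $\xi_0$, and an Abelian group $\sG$. The group acts on $\RR^4$ by isometries and on $\F$ by an irreducible projective unitary representation $w$.

{\em The Moyal case.} Fix non-zero real numbers $\hbar_1,\hbar_2$. Let $\F=L^2(\RR^2)$, let $\F^\infty$ be the Schwartz space and choose $\xi_0$ arbitrarily. Let $(\hat x_1,\hat x_2)$ and $(\hat x_3,\hat x_4)$ be the two commuting Schr\"odinger pairs, scaled so that $\hat z_1=\hat x_1+\ii\hat x_2$ and $\hat z_2=\hat x_3+\ii\hat x_4$ obey $[\hat z_j,\hat z_j^*]=\hbar_j$. The group $\sG=\RR^4$ acts on $\RR^4$ by translations and on $\F$ by the Weyl operators, with $w(g)\hat x_\alpha w(g)^*=\hat x_\alpha+g_\alpha$. We put $\mu=1$, $U_1=U_2=1$ and $t_1=t_2=1$.

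{\em The toric case.} Fix $\theta\in\RR$ and put $\mu=e^{\ii\pi\theta}$. Let $A_\theta$ be the universal $C^*$-algebra of two unitaries with $U_2U_1=\mu^2U_1U_2$, and let $\tau$ be its canonical faithful trace. Put $\F=\F^\infty=L^2(A_\theta,\tau)$ and $\xi_0=1$. The group is $\sG=\TT^2\times\ZZ^2$. An element $(t_1,t_2)\in\TT^2$ acts by $z_j\mapsto t_jz_j$ and $U_j\mapsto t_jU_j$. An element $(m_1,m_2)\in\ZZ^2$ acts trivially on $\RR^4$ and on $\F$ by right multiplication by $U_1^{m_1}U_2^{m_2}$. We put $\hat x_\alpha=0$ and $\hbar_1=\hbar_2=0$.

An operator-valued function $a$ on $\RR^4$ is said to have {\em weight} $\nu$, where $\nu$ is a Laurent monomial in $t_1,t_2$, if
$$
a(gx)=\nu\, w(g)a(x)w(g)^*,\qquad g\in\sG.
$$
Thus $z_j$ and the constant function $U_j^*$ both have weight $t_j$. In the Moyal case all weights equal $1$.

\begin{defn}
The algebra $\A$ of smooth functions on the deformed plane consists of the norm-smooth maps $\RR^4\to B(\F)$ of weight $1$. Its differential forms are the norm-smooth $\sG$-equivariant forms with values in $B(\F)$, with the usual exterior derivative and Hodge operator.
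\end{defn}

In the toric case these functions take values in $A_\theta$, and $\A$ is the algebra $C^\infty(\RR^4_\theta)$ of \cite{cdv}. There is no restriction on growth. In the Moyal case $a$ is determined by $a(0)$, which may be any operator whose iterated commutators with the $\hat x_\alpha$ are bounded. Such operators preserve $\F^\infty$. By the Beals-Cordes characterisation, $\A$ is the usual Moyal algebra of smooth functions which are bounded together with all their derivatives.

\begin{rem}
The coordinates of either plane are $\zeta_j=(z_j+\hat z_j)U_j$. Our $\zeta_1$ is the adjoint of the generator of that name in \cite{bvs}, and our real constants $\hbar_1,\hbar_2$ take the place of those written there as $\ii\hbar\alpha,\ii\hbar\beta$. We allow $\hbar_1+\hbar_2=0$. Reversing the orientation changes the sign of $\theta$ or of $\hbar_1$, so self-dual connections are covered as well.
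\end{rem}

\subsection{Equivariance and integration}
By a {\em $\sG$-space} we mean a Hilbert space with a strongly continuous projective unitary representation of $\sG$ having the same multiplier as $w$.

\begin{lem}\label{le:svn}
Every $\sG$-space has the form $V\otimes\F$ for a Hilbert space $V$. Its closed invariant subspaces are the $V_0\otimes\F$, and bounded intertwiners have the form $B\otimes1$. A closed densely defined intertwiner $W\otimes\F\to\C^k\otimes\F$ is bounded.
\end{lem}

\proof In the Moyal case the first claim is the Stone-von Neumann theorem \cite{fo}. In the toric case $\ZZ^2$ permutes the weight spaces of $\TT^2$ simply transitively, and we take $V$ to be the space of $\TT^2$-fixed vectors. The second sentence is Schur's lemma. For the last, the graph is $\Gamma\otimes\F$, where $\Gamma$ is the graph of a closed densely defined operator $W\to\C^k$. Its adjoint is densely defined on $\C^k$, hence bounded.\endproof

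Let $\mN$ be the von Neumann algebra $L^\infty(\RR^4)\,\bar\otimes\,A_\theta''$ in the toric case. In the Moyal case let it consist of the functions $x\mapsto w(x)aw(x)^*$ with $a\in B(\F)$. Bounded functions of any weight belong to $\mN$. Integration over the deformed plane is the faithful normal semifinite trace
\begin{equation}\label{Tr}
\Tr a=\int_{\RR^4}\la\xi_0,a(x)\xi_0\ra\,\D x
\end{equation}
on $\mN$, extended to matrices by summing over the diagonal. In the toric case it is $\int\tau(a(x))\,\D x$. In the Moyal case it is $\pi^2|\hbar_1\hbar_2|$ times the operator trace of $a(0)$, by the orthogonality relations for Weyl operators. To define the rank of a module we need a second trace.

\begin{lem}\label{le:mean}
There is a tracial state $\sm$ on $\A$. In the Moyal case it may be chosen to vanish whenever $a(0)$ is compact.
\end{lem}

\proof In the toric case take $\sm(a)=\tau(a(0))$. In the Moyal case identify $a$ with $a(0)$ and put $r_\ep=(1+\ep\sum\hat x_\alpha^2)^{-1}$. This lies in the Schatten class of exponent $4$, and $\|\hat x_\alpha r_\ep\|\le\ep^{-1/2}$. From
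$$
[r_\ep,a]=-\ep\sum_\alpha r_\ep\big(\hat x_\alpha[\hat x_\alpha,a]+[\hat x_\alpha,a]\hat x_\alpha\big)r_\ep
$$
we get $\|[r_\ep,a]\|_4\le C_a\ep^{1/2}\|r_\ep\|_4$ in Schatten norm, and so $\|[r_\ep^2,a]\|_2\le2C_a\ep^{1/2}\|r_\ep^2\|_2$. Let $\sm$ be a limit point as $\ep\to0$ of the states $a\mapsto\tr(r_\ep^2ar_\ep^2)/\tr(r_\ep^4)$. The estimate gives $\sm(a^*a)=\sm(aa^*)$. Since $\|r_\ep\|\le1$ and $\tr(r_\ep^4)\to\infty$, the state $\sm$ vanishes on compact operators.\endproof

\section{Instantons and Gauge Theory}\label{se:gauge}
In this section we regard a noncommutative instanton as an equivariant connection on a bundle of Hilbert spaces over classical $\RR^4$. We then show that finite action allows only finitely many Dirac zero modes, counted as copies of $\F$.

\subsection{Connections of finite action}
Let $p\in\M_N(\A)$ be a self-adjoint projection. A compatible connection on the module $p\A^N$ has the form $\n=p\circ\D+A$, where $A=pAp$ is a skew-adjoint matrix of one-forms. We write $F_{\alpha\beta}=[\n_\alpha,\n_\beta]$.

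\begin{defn}
An {\em instanton} is a pair $(p\A^N,\n)$ with anti-self-dual curvature and finite action
$$
\YM(\n):=\sum_{\alpha<\beta}\Tr(F_{\alpha\beta}^*F_{\alpha\beta}).
$$
Its {\em rank} is $\sum_r\sm(p_{rr})$. A {\em gauge equivalence} between instantons is a unitary isomorphism of $\A$-modules which intertwines the connections.
\end{defn}

The spaces $E_x=p(x)\F^N$ form a $\sG$-equivariant bundle $E$ of Hilbert spaces over $\RR^4$, on which $\n$ is an invariant unitary connection. A {\em test section} is a smooth section of compact support, not assumed equivariant. Let $H^1$ be the completion of the test sections for the norm $(\|s\|_2^2+\|\n s\|_2^2)^{1/2}$, let $H^{-1}$ be its dual, and let $\Delta=-\sum\n_\alpha^2$ be the associated non-negative self-adjoint operator. We write $\Delta_0=-\sum\p_\alpha^2$.

We shall use three standard facts, whose usual proofs do not involve the dimension of the fibre. The first is the Sobolev inequality $\|s\|_4\le C\|\n s\|_2$ on $H^1$, which follows from $|\D|s||\le|\n s|$. The second is the diamagnetic inequality \cite{hsu},
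\begin{equation}\label{dia}
|(\Delta+\ep)^{-1}s|\le(\Delta_0+\ep)^{-1}|s|,\qquad |e^{-r\Delta}s|\le e^{-r\Delta_0}|s|,\qquad \ep,r>0.
\end{equation}
The third is interior elliptic regularity for $\Delta$, with its estimates. In particular, suppose that $\xi\mapsto s_\xi$ is a continuous linear map from a Hilbert space into $L^2_{\rm loc}(E)$ and that these estimates make it continuous into $C^\infty(E)$. Then the operator $\xi\mapsto s_\xi(x)$ is a norm-smooth function of $x$.

Finally, we fix a smooth radially non-increasing function $\kappa$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\kappa_R(x)=\kappa(x/R)$.

\subsection{Zero modes of the Dirac operator}
Greek indices run from $1$ to $4$, and the spinor indices $a,c,i,j$ from $1$ to $2$. Define matrices $e_\alpha$ by
$$
(x_{aj})=\sum_\alpha x_\alpha e_\alpha=\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}.
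$$
For any four-vector $X_\alpha$ we likewise write $X_{aj}=\sum(e_\alpha)_{aj}X_\alpha$. One has $e_\alpha^*e_\beta+e_\beta^*e_\alpha=2\delta_{\alpha\beta}=e_\alpha e_\beta^*+e_\beta e_\alpha^*$ and
\begin{equation}\label{fierz}
\sum_\alpha(e_\alpha)_{aj}\overline{(e_\alpha)_{ci}}=2\delta_{ac}\delta_{ij},\qquad
\sum_\alpha e_\alpha^*Me_\alpha=2\tr M,\qquad \sum_\alpha e_\alpha e_\beta^*e_\alpha=-2e_\beta,
\end{equation}
where $\tr M=M_{11}+M_{22}$, also when the entries of $M$ are operators. The antisymmetric part of $e_\alpha^*e_\beta$ is self-dual and that of $e_\alpha e_\beta^*$ is anti-self-dual. Hence, when $F$ is anti-self-dual, the Dirac operator $D=\sum e_\alpha\n_\alpha$ on $\C^2\otimes E$ obeys
\begin{equation}\label{weitz}
D^*D=\Delta,\qquad DD^*=\Delta-\bF,\qquad \bF:=\sum_{\alpha<\beta}e_\alpha e_\beta^*F_{\alpha\beta}.
\end{equation}
By the first identity $D$ is closed on the domain $H^1$.

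Let $\V$ be the space of $L^2$ solutions of $D^*\psi=0$. It is a $\sG$-space for the action $(g\psi)_a(gx)=t_aw(g)\psi_a(x)$, because $x_{a1}$ and $D_{a1}$ multiply weights by $t_a$, whereas $x_{a2}$ and $D_{a2}$ multiply them by $t_a\bar t_1\bar t_2$. We denote the inclusion of $\V$ in $L^2$ by $\Psi$. Evaluation gives norm-smooth functions $\Psi_a(x):\V\to E_x$ of weight $t_a$.

\begin{prop}\label{pr:clr}
For any instanton one has $\V\cong\C^k\otimes\F$ with $k$ finite.
\end{prop}

\proof Write $\V=V\otimes\F$ and let $\C^m$ be a subspace of $V$. We first find a bounded injective intertwiner $\Theta:\C^m\otimes\F\to H^1$, given by a matrix over $\mN$, such that
\begin{equation}\label{neg}
\|\n\Theta\xi\|_2^2\le2\la\Theta\xi,\bF\Theta\xi\ra\qquad\text{for all }\xi.
\end{equation}
For $\psi\in\V$, Eq.~\eqref{weitz} gives
$$
\|\n(\kappa_R\psi)\|_2^2=\la\kappa_R\psi,\bF\kappa_R\psi\ra+\big\||\D\kappa_R|\psi\big\|_2^2 .
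$$
In the Moyal case $\bF$ is bounded, so letting $R\to\infty$ shows that $\Theta=\Psi$ will do. In the toric case the three terms are bounded invariant forms on $\C^m\otimes\F$, and so are given by $m\times m$ matrices. The last is $O(R^{-2})$. By the Sobolev inequality on $\C^m\otimes\xi_0$, the first has a positive lower bound for large $R$. Thus $\Theta=\kappa_R\Psi$ will do for large $R$.

The form $\|\n\Theta\xi\|_2^2$ is invariant and positive definite. Composing $\Theta$ with an element of $\GL(m,\C)$, we may therefore assume that $\|\n\Theta\xi\|_2=|\xi|$ for \emph{all} $\xi\in\C^m\otimes\F$. By \eqref{dia} and the H\"older and Sobolev inequalities,
$$
|(e^{-r\Delta}\Theta\xi)(x)|\le Cr^{-1/2}\|\Theta\xi\|_4\le C_1r^{-1/2}|\xi|,
$$
with $C_1$ an absolute constant. So $\Theta_r:=e^{-r\Delta}\Theta$ is a matrix over $\mN$ of operator norm at most $s:=C_1r^{-1/2}$.

Let $d(s,a)$ be the trace of the spectral projection of $|a|$ for $(s,\infty)$. It satisfies $d(s+s',a+a')\le d(s,a)+d(s',a')$ \cite{fk}. Hence $d(2s,\Theta)\le d(s,\Theta-\Theta_r)\le s^{-2}\Tr|\Theta-\Theta_r|^2$. Let $\xi_1,\dots,\xi_m$ be the standard basis of $\C^m\otimes\xi_0$. Using \eqref{Tr} and then the spectral theorem,
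\begin{align*}
\Tr|\Theta|^4=64\int_0^\infty s^3d(2s,\Theta)\,\D s
&\le32C_1^2\sum_l\int_0^\infty\|(1-e^{-r\Delta})\Theta\xi_l\|_2^2\,\frac{\D r}{r^2}\\
&=C_2\sum_l\|\n\Theta\xi_l\|_2^2=C_2m .
\end{align*}
Summing \eqref{neg} over the $\xi_l$ now gives
$$
m\le2\Tr(\Theta^*\bF\Theta)\le2(\Tr\bF^2)^{1/2}(C_2m)^{1/2}.
$$
Hence $m\le C_3\YM(\n)$ for an absolute constant $C_3$.\endproof

\section{The Green Function of an Instanton}\label{se:green}
Throughout this section $\n$ is a compatible connection with anti-self-dual curvature. Its action need not be finite. We show that its Green function embeds $E$ in a trivial bundle in such a way that $\n$ is the induced connection.

\subsection{Three commutator identities}
For $\ep>0$ we put
$$
G_\ep=(\Delta+\ep)^{-1},\qquad P_\ep=1-DG_\ep D^*,\qquad K_\ep=4\pi^2\sum_\alpha[x_\alpha,[x_\alpha,G_\ep]].
$$
Since $D^*D=\Delta$, the polar decomposition of $D$ shows that $P_\ep$ decreases strongly, as $\ep\to0$, to the orthogonal projection $P=\Psi\Psi^*$ onto $\V$.

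\begin{lem}\label{le:comm}
As sesquilinear forms on test sections,
\begin{align}
\label{id1}K_\ep&=16\pi^2G_\ep(\tr P_\ep)G_\ep,\\
\label{id2}[x_\alpha,P_\ep]&=P_\ep G_\ep e_\alpha D^*-De_\alpha^*G_\ep P_\ep,\\
\label{id3}DK_\ep&=-8\pi^2\sum_\alpha[x_\alpha,P_\ep G_\ep]e_\alpha.
\end{align}
\end{lem}

\proof Conjugation by $e^{\ii\lambda\cdot x}$ replaces $\n_\alpha$ by $\n_\alpha-\ii\lambda_\alpha$, and so turns $\Delta+\ep$ into a polynomial family of isomorphisms $H^1\to H^{-1}$. Differentiating at $\lambda=0$ justifies the Leibniz rule for commutators with $x_\alpha$, as well as
$$
[x_\alpha,\n_\beta]=-\delta_{\alpha\beta},\qquad [x_\alpha,G_\ep]=-2G_\ep\n_\alpha G_\ep .
$$
A second commutator gives $\sum[x_\alpha,[x_\alpha,G_\ep]]=8G_\ep(1+\sum\n_\alpha G_\ep\n_\alpha)G_\ep$. Since $\tr P_\ep=2(1+\sum\n_\alpha G_\ep\n_\alpha)$, this is \eqref{id1}. Next,
$$
[x_\alpha,P_\ep]=e_\alpha G_\ep D^*+2DG_\ep\n_\alpha G_\ep D^*-DG_\ep e_\alpha^*,
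$$
and substituting $2\n_\alpha=e_\alpha^*D-D^*e_\alpha$ gives \eqref{id2}. Finally, \eqref{id2} and \eqref{fierz} give
$$
\sum_\alpha[x_\alpha,P_\ep]G_\ep e_\alpha=2P_\ep G_\ep DG_\ep-2DG_\ep(\tr P_\ep)G_\ep,\qquad
\sum_\alpha P_\ep[x_\alpha,G_\ep]e_\alpha=-2P_\ep G_\ep DG_\ep .
$$
Adding these and using \eqref{id1}, we obtain \eqref{id3}.\endproof

\subsection{Factorisation of the Green function}
Eq.~\eqref{id1} says that $K_\ep$ is positive, while the diamagnetic inequality bounds its kernel. These two facts allow us to let $\ep$ tend to zero.

\begin{prop}\label{pr:green}
There are a $\sG$-space $\W$ and norm-smooth functions $\chi_a(x):\V\to E_x$ and $\phi(x):\W\to E_x$, of weights $t_a$ and $1$, with the following properties.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $\Delta\chi=\Psi$ and $\Delta\phi=0$, and the $\phi(x)$ have no common kernel.
\item The map $u=(4\pi\chi_1,4\pi\chi_2,\phi):\V\oplus\V\oplus\W\to E$ obeys $uu^*=1$ and $\n=u\circ\D\circ u^*$.
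\item With $\Phi_\alpha:=x_\alpha\Psi+De_\alpha^*\chi$ one has, for all $x,y\in\RR^4$,
\begin{align}
\label{ker1}\Phi_\alpha(x)\Psi(y)^*&=\Psi(x)\Phi_\alpha(y)^*,\\
\label{ker2}(D_{aj}u)(x)\,u(y)^*&=8\pi^2\Psi_a(x)\sum_c(y-x)_{cj}\,\chi_c(y)^*.
\end{align}
\end{enumerate}
\end{prop}

\proof The kernel of $(\Delta_0+\ep)^{-1}$ is at most $(4\pi^2|x-y|^2)^{-1}$. Apply \eqref{dia} to matrix elements between vectors in a countable dense subset of $\F^N$. We find that $G_\ep$ has an operator-valued kernel
$$
G_\ep(x,y)=\frac{K_\ep(x,y)}{4\pi^2|x-y|^2},\qquad \|K_\ep(x,y)\|\le1,
$$
where $K_\ep(x,y)$ is the kernel of $K_\ep$. Put $\chi^\ep_a=G_\ep\Psi_a$. From \eqref{id1} and $P\le P_\ep$ we get, for each test section $\eta$,
\begin{equation}\label{bound}
16\pi^2\sum_a|(\chi_a^\ep)^*\eta|^2\le16\pi^2\la G_\ep\eta,(\tr P_\ep)G_\ep\eta\ra=\la\eta,K_\ep\eta\ra\le\|\eta\|_1^2 .
\end{equation}
So the maps $\chi^\ep_a:\V\to L^\infty(E)$ are uniformly bounded. By separability there is a sequence $\ep\to0$ along which $K_\ep(x,y)$ and all the $\chi^\ep_a\xi$ converge weak-$*$ in $L^\infty$. We call the limits $K(x,y)$ and $\chi_a\xi$. They inherit the equivariance of $K_\ep$ and $\chi_a^\ep$. Since $\Delta\chi^\ep=\Psi-\ep\chi^\ep$, we have $\Delta\chi=\Psi$, and $\chi$ is norm-smooth.

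Let $\eta,\eta'$ be test sections of $\C^2\otimes E$. By \eqref{bound} the vectors $(P_\ep-P)^{1/2}G_\ep\eta'$ are bounded in $L^2$, whereas $(P_\ep-P)^{1/2}\eta\to0$. Therefore
\begin{equation}\label{PG}
\lim\la\eta,P_\ep G_\ep\eta'\ra=\lim\la\eta,PG_\ep\eta'\ra=\la\Psi^*\eta,\chi^*\eta'\ra,
\end{equation}
where $\chi^*\eta'=\int\chi(y)^*\eta'(y)\,\D y$. In other words, $P_\ep G_\ep$ converges to the kernel $\Psi(x)\chi(y)^*$.

Consider the form $K'=K-16\pi^2\sum_a\chi_a\chi_a^*$ on test sections. By \eqref{bound} and weak lower semicontinuity of the norm, $0\le\la\eta,K'\eta\ra\le\|\eta\|_1^2$. Let $\W$ be the associated Hausdorff completion and write $[\eta]$ for the class of $\eta$. Since $K'$ is invariant and $\sG$ acts continuously on $L^1(E)$, this is a $\sG$-space. For $\xi\in\W$ define $\phi\xi\in L^\infty(E)$ by $\la\eta,\phi\xi\ra=\la[\eta],\xi\ra$. Clearly $\phi$ is injective and equivariant.

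By \eqref{id1} we have $\Delta K_\ep=16\pi^2(\tr P_\ep)G_\ep-\ep K_\ep$, so \eqref{PG} gives $\Delta K'=0$. Hence $\Delta\phi=0$ and $\phi$ is norm-smooth. This proves (i), and shows that $K(x,y)=u(x)u(y)^*$ is smooth. Passing to the limit in \eqref{id2} and \eqref{id3} by means of \eqref{PG} gives \eqref{ker1} and \eqref{ker2}.

It remains to prove (ii). In the limit, $(\Delta+\ep)G_\ep=1$ says that $K(x,y)/4\pi^2|x-y|^2$ is a fundamental solution of $\Delta$. As $K$ is smooth, applying $\Delta$ to this kernel gives $K(y,y)\delta(x-y)$ plus a locally integrable function. Hence $K(y,y)=1$, that is to say $uu^*=1$. Putting $y=x$ in \eqref{ker2} gives $(\n u)u^*=0$, because the $D_{aj}$ span the $\n_\alpha$. Thus $\n s=\n(uu^*s)=u\,\D(u^*s)$ for every section $s$.\endproof

\section{The ADHM Construction}\label{se:adhm}
We first construct instantons from matrices, with the analytic details that the converse requires. We then recognise the map $u$ of Proposition~\ref{pr:green} as an instance of this construction.

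\subsection{From ADHM data to instantons}\label{se:forward}

\begin{defn}
An {\em ADHM datum} of type $(k,n)$, with $k,n\ge0$, is a solution $(B_1,B_2,I,J)$ of Eqs.~\eqref{adhm1}--\eqref{adhm2}. In the toric case it is {\em regular} if $\Ker J$ contains no non-zero subspace invariant under $B_1$ and $B_2$. In the Moyal case every datum is called regular. A pair $(v,h)\in\U(k)\times\U(n)$ acts by
$$
B_j\mapsto vB_jv^{-1},\qquad I\mapsto vIh^{-1},\qquad J\mapsto hJv^{-1}.
$$
\end{defn}

Given any quadruple $(B_1,B_2,I,J)$, put $W=\C^n$ and, in this subsection,
$$
\V=\C^k\otimes\F,\qquad \W=W\otimes\F,\qquad \mK=\V\oplus\V\oplus\W .
$$
Let $\iota_1,\iota_2:\V\to\mK$ be the inclusions. A superscript $\infty$ denotes the algebraic tensor product with $\F^\infty$ in place of $\F$. Identities involving unbounded operators are meant on these subspaces.

Define symmetric operators $T_\alpha$ on $\V^\infty$ and bounded operators $\omega_j:\W\to\V$ by
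\begin{equation}\label{T}
T_{a1}=B_aU_a^*-\hat z_a,\qquad \omega_1=I,\qquad \omega_2=-\mu J^*U_1U_2 .
\end{equation}
Here $T_{11}=T_1+\ii T_2$ and $T_{21}=T_3+\ii T_4$. With $X_\alpha(x)=T_\alpha-x_\alpha$, the rows of the ADHM matrix are
\begin{equation}\label{L}
L_j(x)=(X_{1j},X_{2j},\omega_j):\mK^\infty\to\V^\infty .
\end{equation}
Multiplying out, one finds
\begin{equation}\label{LL}
\begin{aligned}
L_1L_2^*&=-(\bar\mu B_1B_2-\mu B_2B_1+IJ)\,\mu U_1^*U_2^*,\\
L_1L_1^*-L_2L_2^*&=[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J+\hbar_1+\hbar_2 .
\end{aligned}
\end{equation}
So the ADHM equations are equivalent to $L_iL_j^*=\delta_{ij}\rho^2$, where
$$
\rho^2=\sum_\alpha X_\alpha^2+\tfrac12(II^*+J^*J).
$$

\begin{lem}\label{le:inv}
For a regular datum, $\rho^2(x)$ has an inverse $f(x)$ which is uniformly bounded and preserves $\V^\infty$. Both $f$ and the projection $\Pi:=1-\sum_jL_j^*fL_j$ are norm-smooth. For $\xi\in\V^\infty$, as $x\to\infty$,
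\begin{equation}\label{asy}
f(x)\xi=O(|x|^{-2}),\qquad |x|^2\la\xi,f(x)\xi\ra=|\xi|^2+O(|x|^{-1}).
\end{equation}
\end{lem}

\proof In the toric case $\rho^2(x)=\sum_aX_{a1}^*X_{a1}+J^*J$ lies in $\M_k(A_\theta)$. If it is not invertible, some state vanishes on it. There are then a representation $\mathcal H$ of $A_\theta$ and a non-zero $\xi\in\C^k\otimes\mathcal H$ with
$$
(B_a\otimes1)\xi=z_a(1\otimes U_a)\xi,\qquad (J\otimes1)\xi=0.
$$
The smallest subspace $S\subset\C^k$ with $\xi\in S\otimes\mathcal H$ is invariant under the $B_a$ and lies in $\Ker J$, which contradicts regularity. So $f$ exists and is smooth. It is bounded because $\rho^2=|x|^2+O(|x|)$.

In the Moyal case $\rho^2(0)$ is a harmonic oscillator plus terms of lower order. It is thus a self-adjoint globally elliptic operator of order $2$ in the calculus of Shubin \cite[Ch.~IV]{sh}. Such an operator has its kernel in the Schwartz space and, if it is injective, has an inverse of order $-2$. A vector in the kernel is annihilated by all the $T_\alpha$. Its components therefore span a finite-dimensional subspace of $\F^\infty$ invariant under the $\hat x_\alpha$, and taking the trace of $[\hat z_1,\hat z_1^*]=\hbar_1$ shows this subspace to be zero. Hence $f(0)$ and $\Pi(0)$ have order at most $0$, and by equivariance $f$ and $\Pi$ are matrices over $\A$.

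In both cases $\ell(x)=\rho^2(x)-|x|^2$ is affine in $x$, with coefficients preserving $\V^\infty$, and $|x|^2f\xi=\xi-f\ell\xi$. This gives first $f\xi=O(|x|^{-1})$ for every $\xi\in\V^\infty$, then $f\xi=O(|x|^{-2})$, and then the second estimate.\endproof

Let $\sU=\diag(U_1,U_2,1)$ act on $\mK$. Then $\Pp:=\sU^*\Pi\,\sU$ has weight $1$, so it is a projection in $\M_{2k+n}(\A)$. We equip $\Pp\A^{2k+n}$ with its Grassmann connection. This is the noncommutative ADHM construction; note for instance that $L_1\sU=(B_1-\zeta_1,B_2-\zeta_2,I)$. As $\sU$ is constant, we may compute instead with the bundle $E=\Pi\mK$ and the connection $\n=\Pi\circ\D$. The algebra in the next proof is that of the classical theory \cite{cg}.

\begin{prop}\label{pr:forward}
A regular datum of type $(k,n)$ defines an instanton of rank $n$ and action $8\pi^2k$. Define $\chi_a$, $\phi$ and $\Psi_a$ by $\Pi=(4\pi\chi_1,4\pi\chi_2,\phi)$ and $\Psi=4\chi f$. Then $\Psi$ is an isometric intertwiner from $\C^k\otimes\F$ into the $L^2$ kernel of $D^*$, and
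\begin{equation}\label{fw}
D_{aj}\Pi=2\pi\Psi_aL_j,\qquad \Delta\chi=\Psi,\qquad \chi(x)\xi=O(|x|^{-1})\quad\text{for }\xi\in\V^\infty .
\end{equation}
\end{prop}

\proof Since $\Pi L_i^*=0$ and $\p_\alpha L_i^*=-\sum_c\overline{(e_\alpha)_{ci}}\,\iota_c$, we have
\begin{equation}\label{dPi}
\n_\alpha\Pi=\Pi\,\p_\alpha\Pi=\pi\sum_{c,i}\overline{(e_\alpha)_{ci}}\,\Psi_cL_i,
\end{equation}
which is the first formula in \eqref{fw}. The relation $\Pi L_j^*=0$ also reads $4\pi\sum_a\bar x_{aj}\chi_a\xi=\Pi(x)L_j(0)^*\xi$, which gives the third. From \eqref{dPi} and $\p_\alpha f=2fX_\alpha f$ we get
\begin{equation}\label{dchi}
\n_\alpha\chi=\tfrac14\sum_\beta e_\beta e_\alpha^*\Psi X_\beta,\qquad
\n_\alpha\Psi=\sum_\beta(e_\beta e_\alpha^*+2\delta_{\alpha\beta})\Psi X_\beta f .
\end{equation}
By \eqref{fierz} the second of these implies $D^*\Psi=0$. Differentiating the first then gives $\Delta\chi=\Psi$.

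Next, $\sum_a\iota_a^*\Pi\iota_a=2-2\sum_\alpha X_\alpha fX_\alpha$, so that
$$
4\pi^2\,\Psi(x)^*\Psi(x)=8f^2-8\sum_\alpha fX_\alpha fX_\alpha f=\Delta_0f .
$$
For $\xi\in\V^\infty$ it follows from \eqref{asy} that, as $R\to\infty$,
$$
4\pi^2\int\kappa_R|\Psi\xi|^2=\int\la\xi,f\xi\ra\,\Delta_0\kappa_R\longrightarrow|\xi|^2\int|x|^{-2}\Delta_0\kappa=4\pi^2|\xi|^2 .
$$
Hence $\Psi$ is an isometry into $L^2$. It is an intertwiner because $\Psi_a$ has weight $t_a$.

The curvature is $F_{\alpha\beta}=(\n_\alpha\Pi)(\n_\beta\Pi)^*-(\n_\beta\Pi)(\n_\alpha\Pi)^*$. By \eqref{dPi},
\begin{equation}\label{curv}
F_{\alpha\beta}(x)=-8\pi^2\tr\big(e_\alpha e_\beta^*\Psi(x)\chi(x)^*\big),\qquad\alpha\ne\beta,
\end{equation}
which is anti-self-dual. As $\chi$ is bounded and $\Tr|\Psi|^2=k$, the action is finite. Moreover $\Delta\Psi=\bF\Psi$ by \eqref{weitz}, and this product is integrable for $\Tr$. So \eqref{curv} gives
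$$
\YM(\n)=8\pi^2\Tr(\chi^*\bF\Psi)=8\pi^2\sum_{l=1}^k\lim_{R\to\infty}\int\la\Delta(\kappa_R\chi\xi_l),\Psi\xi_l\ra,
$$
where $\xi_1,\dots,\xi_k$ is the standard basis of $\C^k\otimes\xi_0$. The section $\Delta(\kappa_R\chi\xi_l)-\kappa_R\Psi\xi_l$ is supported in $R\le|x|\le2R$. It is bounded in $L^2$ uniformly in $R\ge1$, by \eqref{dchi} and the boundedness of $\chi$. Its pairing with $\Psi\xi_l$ thus tends to zero, and $\YM(\n)=8\pi^2k$.

In the toric case the rank is $(2k+n)-2k=n$ by the trace property of $\tau$. In the Moyal case the principal symbol of $\sum_jX_{aj}^*fX_{cj}$ is $\delta_{ac}$. Hence $\Pi(0)$ differs from the projection onto $\W$ by an operator of order $-1$, which is compact, and the rank is again $n$.\endproof

\begin{rem}\label{re:infinite}
The construction makes sense when $W$ is any Hilbert space. Indeed $W_1=\Ker I\cap\Ker J^*$ has codimension at most $2k$ and contributes only the constant summand $W_1\otimes\F$ to $\Pi\mK$. In particular $\Psi$ is still an isometry and \eqref{dPi} still holds.
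\end{rem}

\subsection{From instantons to ADHM data}
Now let $\n$ be an arbitrary instanton and let $\Psi,\chi,\phi,u$ be as in Proposition~\ref{pr:green}. By Proposition~\ref{pr:clr} and Lemma~\ref{le:svn} we may write $\V=\C^k\otimes\F$ and $\W=W\otimes\F$, where $W$ is not yet known to be finite-dimensional.

\begin{lem}\label{le:B}
There are $B_1,B_2\in\M_k(\C)$ such that, with $T_\alpha$ as in \eqref{T}, one has $D_{aj}\chi_c=\tfrac12\Psi_aX_{cj}$ on $\V^\infty$.
\end{lem}

\proof The vectors $\Psi(y)^*\eta$, with $y\in\RR^4$ and $\eta\in\C^2\otimes E_y$, span a dense invariant subspace $\V_0$ of $\V$. By \eqref{ker1} and the injectivity of $\Psi$, the rule
$$
T_\alpha\Psi(y)^*\eta=\Phi_\alpha(y)^*\eta
$$
defines a symmetric operator on $\V_0$ with $\Psi T_\alpha=\Phi_\alpha$. This relation persists on the domain of the closure $\bar T_\alpha$. We claim that $\bar T_\alpha$ is defined on $\V^\infty$ and has the form \eqref{T} there.

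In the toric case the relation $\Psi T_{a1}=\Phi_{a1}$ shows that $T_{a1}$ has weight $t_a$. It is closable, since its adjoint is defined on $\V_0$. Its closure composed with $U_a$ is a closed densely defined intertwiner, and so equals a matrix $B_a$ by Lemma~\ref{le:svn}. The claim follows by symmetry of the $T_\alpha$.

In the Moyal case $\Phi_\alpha(x+g)=w(g)(\Phi_\alpha(x)+g_\alpha\Psi(x))w(g)^*$. Hence for $\eta\in\V_0$,
$$
T_\alpha w(g)\eta=w(g)T_\alpha\eta+g_\alpha w(g)\eta,\qquad\text{while}\qquad[\hat x_\alpha,w(g)]=-g_\alpha w(g).
$$
For $\xi\in\F^\infty$ the rank one operator $S=|\xi\ra\la\xi_0|$ is the integral of $w(g)$ against a Schwartz function \cite{fo}. Integrating, we find that $S\eta$ is in the domain of $\bar T_\alpha$ and that $\bar T_\alpha S\eta=ST_\alpha\eta-[\hat x_\alpha,S]\eta$. This says that
$$
(\bar T_\alpha+\hat x_\alpha)(v\otimes\xi)=v'\otimes\xi,\qquad v=\la\xi_0|\eta,\quad v'=\la\xi_0|T_\alpha\eta+\la\hat x_\alpha\xi_0|\eta,
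$$
where $\la\xi_0|:\V\to\C^k$ denotes contraction with $\xi_0$. The vectors $v,v'$ do not depend on $\xi$, and every $v\in\C^k$ occurs since $\V_0$ is dense. So $\bar T_\alpha+\hat x_\alpha$ acts on $\V^\infty$ as a $k\times k$ matrix, which is Hermitian by symmetry. This proves the claim.

We now have $De_\alpha^*\chi=\Psi X_\alpha$ on $\V^\infty$. Multiplying the $a$-th component by $(e_\alpha)_{cj}$ and summing over $\alpha$ gives the result, by \eqref{fierz}.\endproof

\begin{lem}\label{le:IJ}
There are bounded maps $I:W\to\C^k$ and $J:\C^k\to W$ such that the rows \eqref{L} obey
\begin{equation}\label{rel}
uL_j^*=0,\qquad D_{aj}u=2\pi\Psi_aL_j,\qquad \Psi_aL_jL_i^*=4\delta_{ij}\chi_a .
\end{equation}
The quadruple $(B_1,B_2,I,J)$ solves the ADHM equations and is regular.
\end{lem}

\proof The operators $\chi_c(y)^*$ map the dense subspace $p(y)(\F^\infty)^N$ of $E_y$ into $\V^\infty$, since in the Moyal case they are matrices over $\A$. On this subspace, Lemma~\ref{le:B} and \eqref{ker2} give
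\begin{equation}\label{ode}
(D_{aj}\phi)(x)\,\phi(y)^*=-8\pi^2\Psi_a(x)\sum_cX_{cj}(y)\chi_c(y)^* .
\end{equation}
Define $\omega_j\xi\in\V$ by the condition $(D_{aj}\phi)\xi=2\pi\Psi_a\omega_j\xi$ for $a=1,2$, on the set of $\xi\in\W$ for which such a vector exists. This operator is closed. It is densely defined by \eqref{ode} and Proposition~\ref{pr:green}(i). The weights of $\omega_1$ and $\omega_2$ are $1$ and $\bar t_1\bar t_2$, so by Lemma~\ref{le:svn} they are bounded and have the form \eqref{T}.

The second relation in \eqref{rel} now holds by construction. Eq.~\eqref{ode} says that $L_j(y)u(y)^*=0$ on a dense subspace, which gives the first. Applying $D_{aj}$ to $uL_i^*=0$ gives $2\pi\Psi_aL_jL_i^*-2\delta_{ij}u\iota_a=0$, which is the third. By the third relation, the two operators \eqref{LL} are annihilated by every $\Psi_a(x)$. They do not depend on $x$, so they vanish.

It remains to check regularity in the toric case. Let $S\subset\Ker J$ be invariant under $B_1,B_2$, with orthogonal projection $p_S$. The trace of \eqref{adhm2} over $S$ is
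\begin{equation}\label{split}
\sum_j\|p_SB_j(1-p_S)\|^2+\|p_SI\|^2=0
\end{equation}
in Hilbert-Schmidt norm. So $p_S$ commutes with the $B_j$ and $\omega_j^*p_S=0$. On $S\otimes\F$ the relation $uL_j^*=0$ therefore reads $(\chi_1,\chi_2)M=0$, where $M=(X_{aj}^*)$ is a square matrix over $A_\theta$ with $M^*M=\diag(\rho^2,\rho^2)$.

Now $\rho^2\ge X_{11}^*X_{11}$. Putting $B_1$ in triangular form, we see that $X_{11}=B_1U_1^*-z_1$ is invertible unless $|z_1|$ is the modulus of an eigenvalue of $B_1$. So for a dense set of $x$ the matrix $M$ is left invertible, and hence invertible because $A_\theta$ has a faithful trace. It follows that $\chi p_S=0$ everywhere. Then $\Psi p_S=\Delta\chi p_S=0$, and $S=0$.\endproof

\begin{prop}\label{pr:onto}
The space $W$ is finite-dimensional, and $u\sU$ is a gauge equivalence from the instanton defined by $(B_1,B_2,I,J)$ to the given one.
\end{prop}

\proof Let $\Pi$ be the projection defined by the datum and let $\Psi'_a=\pi^{-1}\Pi\iota_af$ be its zero modes ({\em cf}. Remark~\ref{re:infinite}). By \eqref{rel} we have $u\Pi=u$, so $q=\Pi-u^*u$ is a projection. We show that $q=0$.

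By \eqref{rel} again, $u\Psi'_a=4\chi_af=\Psi_a$. Both $\Psi$ and $\Psi'$ are isometries into $L^2$, so $q\Psi'_a=0$. As $f$ has dense range, $q\iota_a=0$, and by \eqref{dPi} also $q\,\D\Pi=0$. On the other hand $(\n u)\Pi=0$ by \eqref{rel}, and $qu^*=0$, so that
$$
q\,\D(u^*u)=q(\n u)^*u+qu^*\n u=0.
$$
Hence $q\,\D q=0$, and $\D q=q\,\D q+(q\,\D q)^*=0$. Thus $q$ is constant. Its range lies in $\W$ and is annihilated by every $\phi(x)$, so $q=0$.

In particular, for any $m$-dimensional subspace $W'$ of $W_1$, the restriction of $\phi$ to $W'\otimes\F$ is an $N\times m$ matrix $v$ over $\A$ with $v^*v=1$. The trace $\sm$ of Lemma~\ref{le:mean} gives $m\le N$, whence $\dim W\le N+2k$. Finally $u\sU$ has weight $1$, so it is a matrix over $\A$. It satisfies $(u\sU)^*(u\sU)=\Pp$ and $(u\sU)(u\sU)^*=p$, and it intertwines the connections by Proposition~\ref{pr:green}(ii).\endproof

\subsection{The classification of instantons}
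We can now state the main theorem, of which only the uniqueness part remains to be proved.

\begin{thm}\label{th:main}
On the Connes-Landi plane $\RR^4_\theta$ with any $\theta\in\RR$, and on the Moyal-Groenewold plane $\RR^4_\hbar$ with any non-zero real $\hbar_1,\hbar_2$, the following hold.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item Every instanton has rank $n$ and action $8\pi^2k$ for some integers $k,n\ge0$. It is gauge equivalent to the instanton defined by a regular ADHM datum of type $(k,n)$.
\item Two regular data which define gauge equivalent instantons have the same type. Each gauge equivalence is induced by a unique element of $\U(k)\times\U(n)$ carrying one datum to the other.
\end{enumerate}
Thus the ADHM construction is a bijection from the regular data of type $(k,n)$ modulo $\U(k)\times\U(n)$ onto the gauge equivalence classes of instantons of rank $n$ and action $8\pi^2k$.
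\end{thm}

\proof Part (i) follows from Propositions~\ref{pr:onto} and~\ref{pr:forward}. They also show that the $L^2$ kernel of $D^*$ consists of exactly $\YM(\n)/8\pi^2$ copies of $\F$. The isometry $\Psi$ of Proposition~\ref{pr:forward} is therefore always onto this kernel.

For (ii), a pair $(v,h)$ induces the gauge equivalence $\diag(v,v,h)$. Conversely, use a given gauge equivalence to identify the two bundles, and mark the objects belonging to the second datum by primes. Then $k=k'$ and, by Lemma~\ref{le:svn}, $\Psi=\Psi'v$ for a unique $v\in\U(k)$. After acting by $v$ we may assume that $\Psi=\Psi'$.

For $\xi\in\V^\infty$, Eq.~\eqref{fw} shows that $s=(\chi-\chi')\xi$ solves $\Delta s=0$ and tends to zero at infinity. As $|s|^2$ is subharmonic, $\chi=\chi'$. The relation $D_{aj}\chi_c=\frac12\Psi_aX_{cj}$, which is contained in \eqref{fw}, now gives $B_j=B_j'$.

By \eqref{fw} and $L_j\Pi=0$, both $\phi(x)\phi(y)^*$ and $\phi'(x)\phi'(y)^*$ satisfy \eqref{ode}, so their difference is covariantly constant in $x$. At $x=y$ both equal $1-16\pi^2\sum_a\chi_a(y)\chi_a(y)^*$. Hence they agree everywhere. Moreover $\phi(x)^*\phi(x)=1-\sum_j\omega_j^*f(x)\omega_j$ tends strongly to $1$ at infinity by \eqref{asy}. So the ranges of the $\phi(y)^*$ span a dense subspace of $\W$, and likewise for $\W'$. There is thus a unique unitary $h:\W\to\W'$ with $\phi=\phi'h$. By uniqueness it is an intertwiner, so $n=n'$ and $h\in\U(n)$. Finally $D_{aj}\phi=2\pi\Psi_a\omega_j$ gives $\omega_j=\omega_j'h$. So $(v,h)$ carries one datum to the other and induces the given equivalence.\endproof

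\section{The Moyal-Groenewold Noncommutative Plane $\RR^4_\hbar$}\label{se:moyal}
We write $\mathfrak M(k,n;\hbar)$ for the space of Moyal ADHM data modulo $\U(k)$. For $n=2$ this is the space of monads computed in \cite{bvs}. Here Theorem~\ref{th:main} shows that decay at infinity is a consequence of finite action.

\begin{cor}
The instantons on $\RR^4_\hbar$ of rank $n$ and action $8\pi^2k$ are classified by $\mathfrak M(k,n;\hbar)/\U(n)$. Each is gauge equivalent to one whose curvature has Weyl symbol $O(|x|^{-4})$. If $\hbar_1+\hbar_2\ne0$, those of rank one are classified by the Hilbert scheme of $k$ points in $\C^2$.
\end{cor}

\proof The first claim restates Theorem~\ref{th:main}. By the last paragraph of the proof of Proposition~\ref{pr:forward}, $\chi_a(0)$ has order $-1$. Since $f(0)$ has order $-2$, the curvature \eqref{curv} has order $-4$. For $n=1$ the action of $\U(1)$ is absorbed by the centre of $\U(k)$, and $\mathfrak M(k,1;\hbar)$ is the Hilbert scheme when the right-hand side of \eqref{adhm2} is non-zero \cite[Ch.~3]{na}.\endproof

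\begin{rem}
If $\hbar_1+\hbar_2=0$ the ADHM equations are the classical ones. All of their solutions, including those which classically describe instantons of zero size, then give smooth instantons on $\RR^4_\hbar$, and inequivalent solutions give inequivalent instantons.
\end{rem}

\section{The Connes-Landi Noncommutative Plane $\RR^4_\theta$}\label{se:toric}
Finally we apply the classification to the toric case. We deduce the analogue of Uhlenbeck's theorem at infinity and then describe the moduli spaces.

\subsection{Extension to the four-sphere}
Smooth functions and forms on $S^4_\theta$ are the norm-smooth equivariant ones on $S^4=\RR^4\cup\{\infty\}$ \cite{cdv}. Instantons on $S^4_\theta$ are defined using the round metric.

\begin{thm}\label{th:sphere}
Restriction to $\RR^4_\theta$ is a bijection between the gauge equivalence classes of instantons on $S^4_\theta$ and on $\RR^4_\theta$. In particular, the ADHM construction gives all instantons on $S^4_\theta$, and every instanton on $\RR^4_\theta$ obeys $\|F(x)\|=O(|x|^{-4})$ in operator norm.
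\end{thm}

\proof By conformal invariance, restriction preserves anti-self-duality and gives finite action. For a regular datum let $L$ be the matrix with rows $L_1,L_2$, and multiply it on the left by the inverse transpose of $(x_{aj})$. The result $\widetilde L$ is affine in the coordinate $x/|x|^2$ at infinity, and $\widetilde L\widetilde L^*=1$ at that point. So $\Pi=1-\widetilde L^*(\widetilde L\widetilde L^*)^{-1}\widetilde L$ extends smoothly to $S^4$. By Theorem~\ref{th:main} this proves surjectivity and the decay of $F$.

For injectivity, let $\gamma$ be a gauge equivalence over $\RR^4$ between connections which are smooth on $S^4$. In trivialisations near infinity it obeys $\D\gamma=\gamma A-A'\gamma$ with $A,A'$ smooth. As $\|\gamma\|\le1$, it is Lipschitz and extends continuously. The same equation then shows that the extension is smooth.\endproof

\subsection{The toric moduli spaces}
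Let $\mathfrak M(k,n;\theta)$ be the space of regular data modulo $\U(k)$. By Theorems~\ref{th:main} and~\ref{th:sphere} it parameterises instantons on $S^4_\theta$ together with a unitary frame of the fibre $W$ at infinity. Classically it is empty for $n=1$ and $k\ge1$. The smoothness assertion below is the counterpart of one in \cite{cls}.

\begin{thm}\label{th:moduli}
Let $\theta\notin\ZZ$ and $k,n\ge1$. Then $\mathfrak M(k,n;\theta)$ is a non-empty connected K\"ahler manifold of real dimension $4kn$. In particular, $S^4_\theta$ carries smooth $\U(1)$ instantons of every positive charge.
\end{thm}

\proof Call a quadruple {\em stable} if no proper subspace invariant under $B_1,B_2$ contains the image of $I$. Call it {\em costable} if no non-zero invariant subspace lies in $\Ker J$. For solutions of \eqref{adhm2} these conditions are equivalent, by \eqref{split} and its dual.

Let $Z_\mu$ be the set of stable solutions of \eqref{adhm1}. Suppose that $M\in\M_k(\C)$ annihilates, under the trace pairing, the image of the differential of \eqref{adhm1} at such a solution. Then $MI=0$, $\bar\mu MB_1=\mu B_1M$ and $\bar\mu B_2M=\mu MB_2$. So $\Ker M$ is invariant and contains the image of $I$, whence $M=0$. Thus $Z_\mu$ is a complex manifold of dimension $k^2+2kn$, on which $\GL(k,\C)$ acts freely.

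The left-hand side of \eqref{adhm2} is a moment map for $\U(k)$. We use the Kempf-Ness correspondence for framed quivers \cite{ki}, \cite[Ch.~3]{na}. It says that each stable orbit meets the level $1$ in a single $\U(k)$-orbit, that this level consists of stable points, and that each stable and costable orbit meets the level $0$ in a single $\U(k)$-orbit. Hence $N_\mu=Z_\mu/\GL(k,\C)$ is the K\"ahler quotient at level $1$, of complex dimension $2kn$. The K\"ahler quotient $\mathfrak M(k,n;\theta)$ is biholomorphic to the costable locus in $N_\mu$, which is the complement of a closed analytic subset.

This locus is non-empty. Take $B_1=\diag(b_1,\dots,b_k)$ with $0<b_1<\dots<b_k$. Let the first column of $I$ and the first row of $J$ consist of ones, and let their other entries vanish. Since $\mu\ne\bar\mu$, we may solve \eqref{adhm1} by the Cauchy matrix
$$
(B_2)_{rs}=(\mu b_s-\bar\mu b_r)^{-1},
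$$
familiar from the Ruijsenaars-Schneider system. The quadruple is stable and costable by the Vandermonde determinant.

It remains to show that $N_\mu$ is connected. The proper function $H=\|B_1\|^2+\|B_2\|^2+\|I\|^2+\|J\|^2$ on the quotient at level $1$ generates the circle action which multiplies all four matrices by a common phase. At a critical point there is therefore a Hermitian matrix $M$ with
$$
[M,B_j]=B_j,\qquad MI=I,\qquad JM=-J.
$$
By stability the eigenvalues of $M$ lie in $\{1,\dots,k\}$. Pairing $M$ with the moment map equation gives $H=\tr M\le k^2$. So $N_\mu$ deformation retracts onto the compact manifold with boundary $\{H\le k^2+1\}$. As $\mu$ runs over the unit circle these manifolds form a proper family, submersive also on the boundary. By Ehresmann's theorem they are all diffeomorphic. Finally, $N_1$ is a Nakajima quiver variety and is connected \cite{cb}.\endproof

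For irrational $\theta$, non-trivial rank one modules over $C(S^4_\theta)$ were found topologically by Peterka \cite{pe}. The rank one instantons also leave a trace in higher rank, as the simplest case shows.

\begin{example}
Let $\theta\notin\ZZ$ and $k=1$. A regular datum consists of $b_1,b_2\in\C$ and vectors $I^*,J\in\C^n$ of the same length $\varrho>0$, with $IJ=2\ii\sin(\pi\theta)\,b_1b_2$. A pair of vectors is determined up to $\U(n)$ by its Gram matrix. So the rank two instantons of charge one on $S^4_\theta$ are classified by
$$
\big\{(b_1,b_2,\varrho)\in\C^2\times(0,\infty)~\big|~\varrho^2\ge2|\sin(\pi\theta)\,b_1b_2|\big\}.
$$
Away from the coordinate axes the size $\varrho$ thus has a positive minimum. At this minimum $I^*$ and $J$ are parallel, and the instanton splits into a $\U(1)$ instanton and a trivial one. The interior consists of the irreducible instantons and has dimension $5=8k-3$, in agreement with \cite{blvs}.
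\end{example}

\end{document}
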